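\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\cmax}{\|C\|_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\urc}{\mathcal{U}_{r,c}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Sample}{\texttt{Sample}}

\title{An $\tO(1/\sqrt{\epsilon})$ Depth Parallel Algorithm for Optimal Transport\\ with Near-Optimal Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

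\begin{document}
\maketitle

\begin{abstract}
We study the parallel complexity of transporting one distribution on $n$ points to another, with costs in $[0,1]$, to additive accuracy $\epsilon$. Jambulapati, Sidford and Tian \cite{JST19} solved this problem with $\tO(n^2/\epsilon)$ work and $\tO(1/\epsilon)$ depth. A later interior point method \cite{BGJV25} needs only $\tO(n^2)$ work, but has depth $\tO(\sqrt n)$ at every accuracy. We give a randomized algorithm with $\tO(n^2)$ work and $\tO(\min\{1/\sqrt\epsilon,\sqrt n\})$ depth. The work is optimal up to logarithmic factors. Our algorithm is a primal-dual extragradient method, preconditioned by clusters on which all near-optimal dual solutions almost agree. Over its entire run it reads each cost only polylogarithmically many times on average.
\end{abstract}

\section{Introduction}

Optimal transport compares two probability distributions by the least cost of moving one onto the other. Its use in learning and statistics \cite{Cut13,AWR17} involves large dense instances and moderate accuracy. In that setting one wants work close to the size of the input, together with a short chain of dependent steps.

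An instance consists of marginals $r,c$ in the probability simplex $\Delta^n$ and costs $C\in\R^{n\times n}_{\ge0}$, whose largest entry we write as $\cmax$. The problem is
\begin{equation}\label{eq:ot}
\opt=\min_{X\in\urc}\ip{C}{X},\qquad \urc=\{X\in\R^{n\times n}_{\ge0}: X\1=r,\ X^\top\1=c\}.
\end{equation}
An \emph{$\epsilon$-approximate transportation plan} is an $X\in\urc$ of cost at most $\opt+\epsilon$.

\subsection{Our Contributions}

We prove the following, where $\tO$ hides factors polylogarithmic in $n$ and $\cmax/\epsilon$.

\begin{theorem}[Main result]\label{thm:main}
There is a randomized algorithm which, given $C,r,c$ and $0<\epsilon\le\cmax$, returns an $\epsilon$-approximate transportation plan with high probability, using
\[
\tO(n^2)\ \text{ work}\qquad\text{and}\qquad \tO\Big(\min\big\{\sqrt{\cmax/\epsilon},\ \sqrt n\big\}\Big)\ \text{ depth}.
\]
\end{theorem}

The new range is $\epsilon\ge\cmax/n$. For smaller $\epsilon$ the bound follows from \cite{BGJV25}. Compared with the main theorem of \cite{JST19}, Theorem~\ref{thm:main} removes the factor $\cmax/\epsilon$ from the work and takes the square root of the depth. For example, at $\epsilon=\cmax/\sqrt n$ the algorithms of \cite{JST19,JT23,BGJV25} all have depth $\tO(\sqrt n)$. Ours has depth $\tO(n^{1/4})$ and nearly linear work. No algorithm can use $o(n^2)$ work, even for constant $\epsilon/\cmax$ (Appendix~\ref{app:rounding}).

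Three ideas go into the proof.
\begin{enumerate}
\item We partition the entries of $C$ into polylogarithmically many layers, each with a clustering on which near-optimal dual solutions are close in $\ell_1$. Measuring dual distances inside these clusters gives the square root in the iteration count.
\item We control the marginals of an entropic player by scaling down a few vertices at a time. Maximal matchings pay for these scalings, so no entropic projection has to be computed.
\item An $\ell_1$ penalty on the dual player bounds the total movement of all scaling factors by $\tO(n)$. Hence only $\tO(n)$ rows and columns are ever rescanned.
\end{enumerate}

Unlike the method of \cite{JST19}, ours is randomized and calls a Laplacian solver. Its logarithmic factors are large, and we make no claim about practical performance. We also do not reach polylogarithmic depth; see Section~\ref{sec:discussion}.

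\subsection{Previous Work}

{\bf Optimal Transport.} Sinkhorn's iteration needs $\tO(n^2\cmax^2/\epsilon^2)$ work \cite{Cut13,AWR17,DGK18}. Reductions to packing programs and matrix scaling lowered this to $\tO(n^2\cmax/\epsilon)$ \cite{BJKS18,Qua19}. The same work, with depth $\tO(\cmax/\epsilon)$, was obtained in \cite{JST19} by a first-order method built on area convexity \cite{She17}, and \cite{JT23} removed one logarithmic factor. A parallel combinatorial algorithm with depth quadratic in $\cmax/\epsilon$ appears in \cite{LRZ23}.

Minimum cost flow algorithms solve \eqref{eq:ot} to high accuracy in nearly or almost linear sequential time \cite{BLN+20,CKL+22,Wic26}. Van den Brand, Gholizadeh, Jiang and de Vos \cite{BGJV25} achieved nearly linear work on dense graphs with depth $\tO(\sqrt n)$. Algebraic matching algorithms \cite{KUW86,MVV87} give polylogarithmic depth, at the price of work that is a large polynomial in $n$ and $\cmax/\epsilon$.

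\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Year}&\textbf{Source}&\textbf{Work}&\textbf{Depth}&\textbf{Approach}\\ \hline\hline
2017--18&\cite{AWR17,DGK18}&$\tO(n^2/\epsilon^2)$&$\tO(1/\epsilon^2)$&Sinkhorn\\ \hline
2019--23&\cite{JST19,JT23}&$\tO(n^2/\epsilon)$&$\tO(1/\epsilon)$&Area convexity\\ \hline
2020&\cite{BLN+20}&$\tO(n^2)$&sequential&Interior point\\ \hline
2025&\cite{BGJV25}&$\tO(n^2)$&$\tO(\sqrt n)$&Interior point\\ \hline
2026&This work&$\tO(n^2)$&$\tO(\min\{1/\sqrt\epsilon,\sqrt n\})$&Clustered extragradient\\ \hline
\end{tabular}
\caption{Algorithms for optimal transport with $\cmax=1$.}
\end{table}

{\bf Flows and extragradient methods.} Our iteration count is modeled on the unit-capacity flow algorithms of \cite{Mad13,KLS20,AMV20}, which use boundedness of the variables to beat the standard interior point rate. On a graph with $m$ arcs, the last two reach additive error about $m^{1/3}$ in about $m^{1/3}$ iterations. This is a square-root dependence on the error per arc, but it does not give a dimension-free bound for dense transport.

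Lazy updates, sampling and expander decompositions are central to \cite{BLN+20,BGJV25}. Correcting a small residual by a crude routing follows \cite{She13}. Wice \cite{Wic26} uses a related $\ell_1$ bound on the change of potentials, in the coordinates of a congestion approximator, within a sequential method. Our dual update is Tseng's forward-backward-forward step \cite{Tse00}, analyzed as in \cite{Nem04,RS13}. Proximal steps on a logarithmic barrier appear in \cite{LMYZ21}. The penalized objective below is that of \cite{JST19}.

\section{Overview}

Section~\ref{sec:form} restates the problem with bounded marginals. Section~\ref{sec:covers} introduces the preconditioner and reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{sec:notation} fixes further notation and lists the subroutines we cite.

\subsection{Penalized formulation}\label{sec:form}

Scale so that $\cmax=1$. Until Section~\ref{sec:rounding} we assume that $\epsilon\ge1/n$ and that $n$ exceeds a sufficiently large absolute constant.

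Split row $i$ into $\lceil nr_i\rceil$ copies of equal mass, split the columns likewise, and multiply all masses by $n$. This gives a complete bipartite graph $(V_1\cup V_2,E)$ on $N\in[2n,4n]$ vertices. It has costs $C\in[0,1]^E$ and marginals $b\in(0,1]^V$, where $V=V_1\cup V_2$ and each side has total mass $n$. Let $A\in\{0,1\}^{V\times E}$ be its unsigned incidence matrix. For $\phi\in\R^V$ define the \emph{slack} $s(\phi)=C-A^\top\phi$, and call $\phi$ \emph{feasible} if $s(\phi)\ge0$. By duality,
\[
\OPT:=n\cdot\opt=\min\{\ip Cx: x\ge0,\ Ax=b\}=\max\{\ip b\phi:\phi\text{ feasible}\}.
\]

Let $\chi$ be $+1$ on $V_1$ and $-1$ on $V_2$. Adding a multiple of $\chi$ to $\phi$ changes neither its slack nor its value. In an optimal $\phi$ every vertex has an edge of zero slack. So, shifting until $\max_{V_2}\phi=0$, we may fix an optimal $\phi^*$ with $\nm{\phi^*}_\infty\le1$. Write $s^*=s(\phi^*)$, and put
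\[
\obj(x)=\ip Cx+2\nm{Ax-b}_1,\qquad \err(x)=\ip{s^*}x+\nm{Ax-b}_1 .
\]

\begin{lemma}[Penalized objective]\label{lem:pen}
If $\nm\phi_\infty\le2$, then $\ip{s(\phi)}x\le\obj(x)-\ip b\phi$. For $x\ge0$,
\[
0\le\err(x)\le\obj(x)-\OPT\le3\,\err(x).
\]
\end{lemma}
\begin{proof}
Both claims follow from $\ip Cx-\ip b\phi=\ip{s(\phi)}x+\ip\phi{Ax-b}$ and H\"older's inequality, the second with $\phi=\phi^*$.
\end{proof}

A \emph{$\mu$-pair} is a pair $(x,\phi)$ with $x\ge0$, $\phi$ feasible, $\nm\phi_\infty\le2$ and $\obj(x)-\ip b\phi\le\mu N$. In such a pair both $\obj(x)-\OPT$ and $\OPT-\ip b\phi$ lie in $[0,\mu N]$. It will suffice to find a $\mu$-pair with $\mu\le\epsilon/4$. Throughout, $\mu$ is a power of two in $[1/(4N),4]$.

\subsection{Covers}\label{sec:covers}

Fix
\[
\theta=2^{-10},\qquad K=\lceil\log^3N\rceil,\qquad \Gamma=\lceil\log^{c_0}N\rceil,
\]
where $c_0\ge5$ is the absolute constant of Fact~\ref{fact:tools}. Since $N$ is large, $\Gamma\le N$ and $\Gamma$ exceeds any fixed multiple of $K$. An \emph{expander} is a connected graph in which every vertex set with at most half the total degree is left by at least a $1/\Gamma$ fraction of its total degree.

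\begin{definition}[Cover]\label{def:cover}
A \emph{$\mu$-cover} is a partition $E=E_1\cup\dots\cup E_L$ into $L\le\Gamma$ nonempty \emph{layers}. Layer $\ell$ comes with a scale $\sigma_\ell\in[\mu/\Gamma,4]$, a $\mu$-pair $(x^\ell,\phi^\ell)$ and a set $H_\ell\subseteq E_\ell$ of at most $\Gamma N$ edges, such that:
\begin{enumerate}
\item The components of $(V,H_\ell)$, called \emph{clusters}, are expanders or single vertices.
\item Each $e\in E_\ell$ has both ends in one cluster and satisfies $\sigma_\ell\le s_e(\phi^\ell)<2\sigma_\ell$.
\item Each $e\in H_\ell$ satisfies $x^\ell_e\ge\mu/(\Gamma\sigma_\ell)$.
\end{enumerate}
\end{definition}

Let $A_\ell$ be $A$ with the columns outside $E_\ell$ set to zero. Let $\Null_\ell$ be the span of the vectors $\chi_P$ over the clusters $P$ of layer $\ell$, where $\chi_P$ equals $\chi$ on $P$ and $0$ elsewhere. Then $A_\ell^\top a=0$ for all $a\in\Null_\ell$. The next two lemmas, proved in Appendix~\ref{app:overview}, are the only places where expansion is used.

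\begin{lemma}[Rigidity]\label{lem:rigid}
Take a $\mu$-cover and a feasible $\phi$ with $\nm\phi_\infty\le2$ and $\OPT-\ip b\phi\le\mu N$. For each $\ell$ there is $a\in\Null_\ell$ with $\nm a_\infty\le4$ such that $y=\phi-\phi^\ell-a$ satisfies
\[
\nm y_1\le4\Gamma^2\sigma_\ell N,\qquad \nm y_2^2\le32\Gamma^2\sigma_\ell N .
\]
\end{lemma}

\begin{lemma}[Routing]\label{lem:route}
Given $g\in\R^V$, in $\tO(N)$ work and $\tO(1)$ depth we can compute a signed vector $f$ supported on $H_\ell$ with
\[
\nm f_\infty\le4\Gamma^3\nm g_\infty,\qquad \nm{g-Af}_1\le\sum_{P}|\ip{\chi_P}g|+N^{-3}\nm g_\infty,
\]
where $P$ ranges over the clusters of layer $\ell$.
\end{lemma}

Here is why a cover gives a square root. Give layer $\ell$ step size about $T\sigma_\ell$ for the dual player and $1/(T\sigma_\ell)$ for the primal player, where $T$ is the number of iterations. Ignore logarithms. By rigidity, the dual regret is $\sum_\ell\nm{y}_2^2/(T\sigma_\ell)\approx N/T$. An optimal plan puts mass at most $\mu N/\sigma_\ell$ on layer $\ell$, so the primal regret is about $T\mu N$. The average regret is then $N/T^2+\mu N$, which is $O(\mu N)$ once $T\approx\mu^{-1/2}$.

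To build the next cover, we need pairs that also meet condition 3 on many prescribed edges.

\begin{definition}[Centered pair]
A $\mu$-pair $(x,\phi)$ is \emph{centered on} $F\subseteq E$ if every entry of $\phi$ is a multiple of $\theta\mu$, and at least half of the edges $e\in F$ satisfy both $s_e(\phi)\ge2\mu/\Gamma$ and $x_es_e(\phi)\ge2\mu/\Gamma$.
\end{definition}

\begin{proposition}[From a cover to centered pairs]\label{prop:center}
Given a $2\mu$-cover and $F\subseteq E$ with $1\le|F|\le2KN$, we can compute a $\mu$-pair centered on $F$ with high probability, in $\tO(N^2)$ work and $\tO(\mu^{-1/2})$ depth.
\end{proposition}

\begin{proposition}[From centered pairs to a cover]\label{prop:cover}
Suppose an oracle returns a $\mu$-pair centered on any given $F$ with $1\le|F|\le2KN$. Then $O(\log^2N)$ calls, together with $\tO(N^2)$ further work and $\tO(1)$ further depth, yield a $\mu$-cover with high probability.
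\end{proposition}

The parameter $\Gamma$ is the same in both propositions, so nothing is lost when we alternate them.

\subsection{Notation}\label{sec:notation}

We count work and depth in a parallel random access machine with unit-cost real arithmetic, including $\exp$, $\log$, square roots and rounding. ``With high probability'' means with probability at least $1-n^{-k}$ for any fixed $k$. Logarithms are natural. Products, powers, exponentials, absolute values and inequalities of vectors are entrywise. A vector on a subset of $E$ is extended by zero, and $x|_\ell$ is the restriction of $x$ to $E_\ell$. A bar denotes an average over iterations $t=0,\dots,T-1$.

\begin{fact}[Subroutines]\label{fact:tools}
Take a graph with $m$ edges and $N$ vertices, or $N^{O(1)}$ vertices in items 2 and 3. Each of the following can be computed with high probability in work nearly linear in the size of the graph and in depth $\tO(1)$.
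\begin{enumerate}
\item A partition of the vertices into expanders and single vertices that cuts at most $m/2$ edges. This is \cite[Theorem 1.1]{CMPS25} with conductance $1/\Gamma$, for a large enough constant $c_0$.
\item A maximal matching \cite{II86}.
\item For a weighted Laplacian $\mathcal L$ of the graph and a vector $g$ in its range, a vector $v$ with $\nm{v-\mathcal L^+g}_{\mathcal L}\le N^{-k}\nm{\mathcal L^+g}_{\mathcal L}$, for any fixed $k$ \cite{PS14}, \cite[Theorem 1.2]{SZ23}.
\end{enumerate}
\end{fact}

\section{Main Algorithm}

Sections~\ref{sec:frame} and~\ref{sec:recover} prove Proposition~\ref{prop:center}, and Section~\ref{sec:build} proves Proposition~\ref{prop:cover}. The regret calculations and the implementation are deferred to Appendix~\ref{app:main}.

\subsection{Extragradient Framework}\label{sec:frame}

Fix a $2\mu$-cover and a set $F$. Let $(x^0,\phi^0)$ be the average of the $L$ pairs in the cover. By convexity it is a $2\mu$-pair, and
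\begin{equation}\label{eq:avg}
s_e(\phi^0)\ge\frac{\sigma_\ell}\Gamma\quad(e\in E_\ell),\qquad x^0_e\ge\frac{2\mu}{\Gamma^2\sigma_\ell}\quad(e\in H_\ell).
\end{equation}
We use the parameters
\begin{gather*}
w=\theta\mu,\qquad Q=\Gamma^6,\qquad T=\lceil32Q/\sqrt w\rceil,\qquad \omega=wN/|F|,\qquad \kappa=w/N,\\
\tau_\ell=\sigma_\ell/Q,\qquad \beta_\ell=T\tau_\ell,\qquad \eta_\ell=\beta_\ell/1000,\qquad \rho_\ell=w/(Q\sigma_\ell).
\end{gather*}
They satisfy $\rho_\ell\tau_\ell=w/Q^2$ and $\rho_\ell\eta_\ell T\ge1$. For $e=(i,j)$ let $d_e=\deg_F(i)+\deg_F(j)$.

A plan $x$ splits $b$ into the marginals $A_\ell x$ of the layers. These splittings lie in the affine space
\[
\mathcal B=\Big\{(\lambda^\ell)_{\ell\le L}:\ \textstyle\sum_\ell\lambda^\ell=b,\ \ \lambda^\ell\perp\Null_\ell\text{ for all }\ell\Big\}.
\]
We introduce a multiplier $y^\ell$ for each constraint $A_\ell x=\lambda^\ell$, and play the game
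\[
\min_{x\ge0,\ \lambda\in\mathcal B}\ \max_{y}\ \sum_\ell\Big(\ip{s(\phi^\ell)}{x|_\ell}+\ip{\phi^\ell}{\lambda^\ell}+\ip{y^\ell}{\lambda^\ell-A_\ell x}\Big).
\]
The move $x$ has two parts. One comes from multiplicative weights $u$ on all of $E$. The other, $\xi$, lives on $F$ and carries a logarithmic barrier, which makes the output centered.

The weights are updated as follows. Their marginals must stay bounded, although the payoffs $J$ may be very large.

\begin{algorithm}[H]
\caption{$(\hat u,M,u^+,p)=\texttt{Entropy-Step}(u,J)$, for $u,J\in\R^{E_\ell}$}\label{alg:ent}
\begin{algorithmic}[1]
\STATE For each $k\in\{1,2,4,\dots\}$ find a maximal matching $M_k$ in $\{e:k\le J_e<2k\}$.
\STATE $M\gets\sum_k\1_{M_k}$, \ $p'\gets\sum_k2k\,A\1_{M_k}$, \ $u'\gets u\exp(J-A^\top p')$.
\STATE Take any $D\in\R^V$ with $D/2\le Au'\le2D$, and set $q\gets\log\max(1,D/8)$.
\STATE $\hat u\gets u\exp(\min(J,1))$, \ $u^+\gets u'\exp(-A^\top q)$, \ $p\gets p'+q$.
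\end{algorithmic}
\end{algorithm}

\begin{lemma}[Entropy step]\label{lem:ent}
Suppose $u>0$ and $\nm{Au}_\infty\le16$. Then $p\ge0$, $u^+=u\exp(J-A^\top p)\le\hat u\le3u$ and $\nm{Au^+}_\infty\le16$. Moreover,
\[
\ip{\hat u+16M}J\ge\nm{u^+}_1-\nm u_1+2\nm p_1+\tfrac1{400}\nm{A(\hat u+16M-u)}_2^2 .
\]
\end{lemma}

We cannot afford to form $Au$ in every iteration, so we sample. In iteration $t$ each layer has a distribution $\pi$ on $E_\ell$ with $\pi_e\ge u_{t,e}/(4\nm{u_t|_\ell}_1)$. For $v\in\{u_t,\hat u_t\}$, the routine $\Sample(v)$ draws $NT$ fresh independent edges $e$ from $\pi$ in each layer. It returns the sum of the vectors $v_e\1_e/(\pi_eNT)$, which is a nonnegative unbiased estimate of $v$.

\begin{algorithm}[H]
\caption{$\texttt{Center}(\mu,\text{cover},F)$. Each line is carried out for all layers $\ell$ in parallel.}\label{alg:main}
\begin{algorithmic}[1]
\STATE $u_0\gets\kappa\1$, \ $\xi_0\gets0$, \ $z_0^\ell\gets0$, \ $\lambda_0^\ell\gets0$.
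\FOR{$t=0,\dots,T-1$}
\STATE $h_t^\ell\gets\lambda_t^\ell-A_\ell(\Sample(u_t)+\xi_t)$.
\STATE $y_t^\ell\gets\arg\max_y\ \ip{h_t^\ell}y-\rho_\ell\nm y_1-\frac1{2\eta_\ell}\nm{y-z_t^\ell}_2^2$.
\STATE $\lambda_{t+1}\gets\arg\min_{\lambda\in\mathcal B}\ \sum_\ell\big(\ip{\phi^\ell+y_t^\ell}{\lambda^\ell}+\frac{\beta_\ell}2\nm{\lambda^\ell-\lambda_t^\ell}_2^2\big)$.\label{ln:proj}
\STATE $J_t|_\ell\gets\big(A^\top y_t^\ell-s(\phi^\ell)\big)|_\ell\,/\,\beta_\ell$.
\STATE For $e\in F\cap E_\ell$, let $\xi_{t+1,e}$ be the positive root of $d_e(\xi-\xi_{t,e})=J_{t,e}+\omega/(\beta_\ell\xi)$.\label{ln:bar}
\STATE $(\hat u_t|_\ell,\,M_t|_\ell,\,u_{t+1}|_\ell,\,p_t^\ell)\gets\texttt{Entropy-Step}(u_t|_\ell,J_t|_\ell)$.
\STATE $x_t\gets\Sample(\hat u_t)+16M_t+\xi_{t+1}$, \ $g_t^\ell\gets\lambda_{t+1}^\ell-A_\ell x_t$.
\STATE $z_{t+1}^\ell\gets y_t^\ell+\eta_\ell(g_t^\ell-h_t^\ell)$.
\ENDFOR
\STATE \textbf{return} the pair $(x,\phi)$ constructed in Section~\ref{sec:recover}.
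\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:ent}, $\nm{A_\ell u_t}_\infty\le16$ for all $t$ and $\ell$. We first assume that line~\ref{ln:proj} is computed exactly; Appendix~\ref{app:impl} removes this assumption. Its optimality conditions give $\psi_t\in\R^V$ and $a_t^\ell\in\Null_\ell$ with
\begin{equation}\label{eq:kkt}
\beta_\ell(\lambda^\ell_{t+1}-\lambda_t^\ell)=\psi_t-a_t^\ell-\phi^\ell-y_t^\ell .
\end{equation}
Also, $\zeta_t^\ell=h_t^\ell-(y_t^\ell-z_t^\ell)/\eta_\ell$ is a subgradient of $\rho_\ell\nm\cdot_1$ at $y_t^\ell$. Thus
\begin{equation}\label{eq:z}
\nm{\zeta_t^\ell}_\infty\le\rho_\ell,\qquad z^\ell_{t+1}=z_t^\ell+\eta_\ell(g_t^\ell-\zeta_t^\ell).
\end{equation}

Let $\Pi^\ell=\sum_tp_t^\ell$. Our candidate dual solution is
\begin{equation}\label{eq:phiprime}
\phi'=\bar\psi-\sum_\ell\tau_\ell\Big(\Pi^\ell+\tfrac14(\lambda_T^\ell)^2\Big)-\omega\deg_F .
\end{equation}
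We compare it with $\phi^\circ=(1-\theta)\phi^*+\theta\phi^0$. Lemma~\ref{lem:rigid}, applied to $\phi^\circ$ and the $2\mu$-cover, gives vectors $y_\circ^\ell=\phi^\circ-\phi^\ell-a_\circ^\ell$. Since $T^2\ge1024Q^2/w$ and $L\le\Gamma$,
\begin{equation}\label{eq:comp}
\sum_\ell\Big(\rho_\ell\nm{y_\circ^\ell}_1+\frac{\nm{y_\circ^\ell}_2^2}{2\eta_\ell T}\Big)\le\frac{(4+16)\Gamma^3wN}{Q}\le\frac{wN}2 .
\end{equation}

A single inequality controls the error, the centering and the work.

\begin{lemma}[Regret bound]\label{lem:regret}
Define the nonnegative random variable
\[
R=\tfrac12\ip{s^*}{\bar x}+\sum_\ell\Bigg(\tau_\ell\nm{\Pi^\ell}_1+\frac{\tau_\ell}2\sum_{e\in F\cap E_\ell}d_e\xi_{T,e}^2+\frac{\rho_\ell}T\sum_t\nm{y_t^\ell}_1+\frac{\nm{z_T^\ell-y_\circ^\ell}_2^2}{2\eta_\ell T}\Bigg).
\]
Then $\E\big[\OPT-\ip b{\phi'}+R\big]\le6wN$.
\end{lemma}

\subsection{Recovering a Centered Pair}\label{sec:recover}

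Put $\phi''=(1-\theta)\phi'+\theta\phi^0$. For $e\in E_\ell$ put $\bar s_e=s_e(\phi^\ell)-(A^\top\bar y^\ell)_e=-\tau_\ell\sum_tJ_{t,e}$.

\begin{lemma}[Dual feasibility]\label{lem:slack}
In every run, each $e\in E_\ell$ satisfies
\[
s_e(\phi'')\ge\tfrac12\big(\max(\bar s_e,0)+\tau_\ell+\omega d_e\big).
\]
In particular $\phi''$ is feasible, and $\OPT-\ip b{\phi'}\ge-4wN$.
\end{lemma}
\begin{proof}
We drop the index $\ell$ from $\tau,\Pi,\lambda,y,a$. Let $\Lambda=\log(16/\kappa)=O(\log N)$. Since
\[
u_{T,e}=\kappa\exp\big(-\bar s_e/\tau-(A^\top\Pi)_e\big)\le16,
\]
we have $\bar s_e+\tau(A^\top\Pi)_e+\tau\Lambda\ge\max(\bar s_e,0)$.

Averaging \eqref{eq:kkt} gives $\bar\psi=\phi^\ell+\bar y+\bar a+\tau\lambda_T$, so $s_e(\bar\psi)=\bar s_e-\tau(A^\top\lambda_T)_e$. Every vector subtracted in \eqref{eq:phiprime} is nonnegative, and $\lambda^2/4-\lambda\ge-1$. Therefore
\[
s_e(\phi')\ge\max(\bar s_e,0)-(\Lambda+2)\tau+\omega d_e .
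\]
By \eqref{eq:avg}, $\theta s_e(\phi^0)\ge\theta\Gamma^5\tau\ge(\Lambda+3)\tau$, which proves the first claim. The last follows from
\begin{equation}\label{eq:dualgap}
0\le\OPT-\ip b{\phi''}\le(1-\theta)(\OPT-\ip b{\phi'})+2wN.\qedhere
\end{equation}
\end{proof}

So $Z=(\OPT-\ip b{\phi'}+4wN)+R$ is a sum of two nonnegative terms, and $\E Z\le10wN$. Call the run \emph{good} if $Z\le30wN$. By Markov's inequality this has probability at least $2/3$.

{\bf The dual output.} Shift $\phi''$ by a multiple of $\chi$ so that its maximum on $V_2$ is $0$. By feasibility all entries are then at most $1$. Raise the entries below $-2$ to $-2$, round all entries down to multiples of $w$, and call the result $\phi$. An edge with a raised end has slack at least $1$. Hence
\begin{equation}\label{eq:dualout}
\nm\phi_\infty\le2,\qquad s(\phi)\ge\min(1,s(\phi'')),\qquad\ip b\phi\ge\ip b{\phi''}-wN .
\end{equation}

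{\bf The primal output.} Let $\hat g^\ell$ be $\bar g^\ell$ with its entries clipped to $[-2\rho_\ell,2\rho_\ell]$. Route $\hat g^\ell$ by Lemma~\ref{lem:route} to get $f^\ell$. With $f=\sum_\ell f^\ell$, output
\[
x=(1-\theta)(\bar x+f)+\theta x^0+\omega\1_F .
\]
For $e\in H_\ell$ we have $|f_e|\le8\Gamma^3\rho_\ell\le\theta x^0_e$, by \eqref{eq:avg}. Thus
\begin{equation}\label{eq:xlower}
|f|\le\theta x^0,\qquad x\ge\tfrac12\bar x+\omega\1_F\ge0 .
\end{equation}

\begin{lemma}[Correctness]\label{lem:good}
In a good run, $(x,\phi)$ is a $\mu$-pair centered on $F$.
\end{lemma}
\begin{proof}
\emph{The gap.} By \eqref{eq:dualgap} and \eqref{eq:dualout}, $\OPT-\ip b\phi\le33wN$.

By \eqref{eq:z}, $\bar g^\ell=\bar\zeta^\ell+z_T^\ell/(\eta_\ell T)$ with $\nm{\bar\zeta^\ell}_\infty\le\rho_\ell$. Using $|v|-\rho\le v^2/(4\rho)$ and $\rho_\ell\eta_\ell T\ge1$,
\[
\nm{\bar g^\ell-\hat g^\ell}_1\le\frac{\nm{z_T^\ell}_2^2}{4\rho_\ell\eta_\ell^2T^2}\le\frac{\nm{z_T^\ell-y_\circ^\ell}_2^2+\nm{y_\circ^\ell}_2^2}{2\eta_\ell T}.
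\]
These bounds sum to at most $31wN$, by \eqref{eq:comp} and $R\le30wN$. Since every $\lambda_{t+1}$ lies in $\mathcal B$, we have $\sum_\ell\bar g^\ell=b-A\bar x$ and $\bar g^\ell\perp\Null_\ell$. The latter gives $\sum_P|\ip{\chi_P}{\hat g^\ell}|\le\nm{\bar g^\ell-\hat g^\ell}_1$. As $2\rho_\ell\le1$, Lemma~\ref{lem:route} yields
\[
\nm{A(\bar x+f)-b}_1\le\sum_\ell\nm{\bar g^\ell-Af^\ell}_1\le62wN+\Gamma N^{-3}\le63wN .
\]
We also have $\ip{s^*}{\bar x}\le60wN$, $\err(x^0)\le2\mu N$, $|f|\le\theta x^0$ and $s^*\le3$. By convexity of $\err$,
\[
\err(x)\le\ip{s^*}{\bar x}+\nm{A(\bar x+f)-b}_1+2\theta\,\err(x^0)+5\omega|F|\le132wN .
\]
Lemma~\ref{lem:pen} now gives $\obj(x)-\ip b\phi\le429wN\le\mu N/2$.

\emph{Centering.} Take $e\in F\cap E_\ell$ and write $\tau=\tau_\ell$. Summing the equation in line~\ref{ln:bar} over $t$ gives
\[
\frac\omega T\sum_t\frac1{\xi_{t+1,e}}=\bar s_e+\tau d_e\xi_{T,e}.
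\]
Since $x_t\ge\xi_{t+1}$, Jensen's inequality shows that $\bar x_e\ge\omega/(\bar s_e+\tau d_e\xi_{T,e})$.

The quantities $\tau d_e\xi_{T,e}^2$ sum over $F$ to at most $60wN=60\omega|F|$. So at least half of them are at most $120\omega$. For such an edge,
\[
\tau d_e\xi_{T,e}\le\sqrt{120\,\tau\cdot\omega d_e}\le6(\tau+\omega d_e),
\]
and Lemma~\ref{lem:slack} gives $\bar x_es_e(\phi'')\ge\omega/12$. By \eqref{eq:dualout}, either $s_e(\phi)\ge s_e(\phi'')$ or $s_e(\phi)\ge1$. In both cases \eqref{eq:xlower} gives $x_es_e(\phi)\ge\omega/24$. Also $s_e(\phi)\ge\min(1,\omega)$, because $d_e\ge2$. Both lower bounds are at least $2\mu/\Gamma$, since $\omega\ge\theta\mu/(2K)$.
\end{proof}

\begin{lemma}[Implementation]\label{lem:impl}
Algorithm~\ref{alg:main} can be implemented, with approximate projections and an abort rule, in $\tO(N^2+NT^2)$ work and $\tO(T)$ depth, so that it returns a $\mu$-pair centered on $F$ with probability at least $1/2$.
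\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
We have $T=\tO(\mu^{-1/2})$ and $\mu\ge1/(4N)$, so $NT^2=\tO(N^2)$. Whether a pair is a $\mu$-pair centered on $F$ can be checked in $O(N^2)$ work and $O(\log N)$ depth. Make $O(\log N)$ independent runs in parallel and return one that passes.
\end{proof}

\subsection{Building the Next Cover}\label{sec:build}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $S$ be the set of edges not yet in a layer, initially $E$. While $S\ne\emptyset$, create a layer as follows.
\begin{enumerate}
\item If $|S|\le2KN$, let $F=S$. Otherwise put each edge of $S$ in $F$ independently with probability $KN/|S|$; with high probability $KN/2\le|F|\le2KN$. Obtain a $\mu$-pair $(x,\phi)$ centered on $F$.
\item Group the edges of $F$ that meet both centering inequalities by the power of two $\sigma$ with $\sigma\le s_e(\phi)<2\sigma$. Each such $\sigma$ lies in $[\mu/\Gamma,4]$, so there are at most $3\log_2N$ groups. Choose the largest.
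\item Decompose this group into expanders by Fact~\ref{fact:tools}, and let $H$ be the set of uncut edges. Then $|F|/(20\log N)\le|H|\le\Gamma N$.
\item The layer consists of all $e\in S$ that have both ends in one component of $(V,H)$ and satisfy $\sigma\le s_e(\phi)<2\sigma$. Remove it from $S$.
\end{enumerate}
The layer contains $H$, and $x_e\ge2\mu/(\Gamma s_e(\phi))\ge\mu/(\Gamma\sigma)$ on $H$. So all three conditions of Definition~\ref{def:cover} hold.

We claim that, with high probability, each layer contains at least $|S|/(400\log N)$ edges. This is clear if $F=S$. Otherwise, given $S$, a layer is determined by $\sigma$, a partition of $V$, and a vector $\phi\in[-2,2]^V$ of multiples of $\theta\mu$. There are $\exp(O(N\log N))$ such candidates, and this family does not depend on $F$.

Put $m_0=KN/(40\log N)$. A candidate with fewer than $|S|/(400\log N)$ edges meets $F$ in at most $m_0/10$ edges in expectation. By the Chernoff bound it meets $F$ in $m_0$ or more edges with probability at most $2^{-m_0}$. Since $m_0=\Omega(N\log^2N)$, with high probability no such candidate does. The layer we built meets $F$ in at least $|H|\ge m_0$ edges, which proves the claim.

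Hence $S$ is empty after $O(\log^2N)\le\Gamma$ rounds. Apart from the oracle call, each round takes $\tO(N^2)$ work and $\tO(1)$ depth.
\end{proof}

\section{Rounding to $\urc$}\label{sec:rounding}

We finish with two published results.

\begin{theorem}[Rounding, Lemma 7 in \cite{AWR17}]\label{thm:round}
Given $X\in\R^{n\times n}_{\ge0}$, two diagonal scalings and a rank-one update produce $\hat X\in\urc$ with
$\nm{\hat X-X}_1\le2(\nm{X\1-r}_1+\nm{X^\top\1-c}_1)$, where the norms are entrywise. This takes $O(n^2)$ work and $O(\log n)$ depth.
\end{theorem}

\begin{theorem}[Parallel minimum cost flow, \cite{BGJV25}]\label{thm:mcf}
In a directed graph with $n$ vertices, $m$ arcs, and integer costs and capacities of magnitude at most $W$, a minimum cost maximum $s$-$t$ flow can be found with high probability in $(m+n^{1.5})\,\mathrm{polylog}(nW)$ work and $\sqrt n\,\mathrm{polylog}(nW)$ depth.
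\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cmax=1$. Suppose first that $\epsilon\ge1/n$ and $n$ is large. For $\mu=4$ and any $F$ with $|F|\le2KN$, take $\phi=-\frac12\1$ and $x=\frac8\Gamma\1_F$. All slacks are at least $1$, and
\[
\obj(x)-\ip b\phi\le5\nm x_1+\tfrac52\nm b_1\le4N .
\]
So this is a $4$-pair centered on $F$, and Proposition~\ref{prop:cover} gives a $4$-cover.

Together, Propositions~\ref{prop:center} and~\ref{prop:cover} turn a $2\mu$-cover into a $\mu$-cover in $\tO(N^2)$ work and $\tO(\mu^{-1/2})$ depth. After $O(\log N)$ such halvings we have a $\mu$-cover with $\epsilon/8<\mu\le\epsilon/4$; note that $\epsilon/8\ge1/(4N)$.

Take any pair $(x,\phi)$ of this cover. Merge the copies of each row and column and divide by $n$. The resulting matrix $X\ge0$ satisfies
\[
\ip CX+2\big(\nm{X\1-r}_1+\nm{X^\top\1-c}_1\big)\le\obj(x)/n\le\opt+4\mu\le\opt+\epsilon .
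\]
Theorem~\ref{thm:round} rounds $X$ to a plan of cost at most $\opt+\epsilon$. The total work is $\tO(n^2)$ and the depth is $\tO(\epsilon^{-1/2})$.

If $\epsilon<1/n$ or $n=O(1)$, then $\sqrt n=O(\epsilon^{-1/2})$, and we apply Theorem~\ref{thm:mcf} to a discretized instance, as described in Appendix~\ref{app:rounding}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The best conceivable statement is $\tO(n^2)$ work together with polylogarithmic depth. We attain the first bound but not the second, and we prove no lower bound on depth. The square root enters in \eqref{eq:comp}: rigidity bounds $\nm y_1$ by $\tO(\sigma_\ell N)$, but we know only $\nm y_\infty=O(1)$. Depth $\tO((\cmax/\epsilon)^\gamma)$ with $\gamma<1/2$ and the same work would, at $\epsilon\approx\cmax/n$, improve on the depth of \cite{BGJV25} for dense assignment problems with bounded integer costs. It also remains open whether our bounds can be achieved deterministically.

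\appendix

\section{Missing proofs from Section 2}\label{app:overview}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Write $\sigma=\sigma_\ell$ and $\Delta=\chi(\phi-\phi^\ell)$, so that $\nm\Delta_\infty\le4$. For an edge $e=(i,j)$ we have $|\Delta_i-\Delta_j|=|s_e(\phi^\ell)-s_e(\phi)|$. Lemma~\ref{lem:pen} gives $\ip{s(\phi)}{x^\ell}\le\obj(x^\ell)-\ip b\phi\le2\mu N$. By conditions 2 and 3 of the cover,
\[
\sum_{(i,j)\in H_\ell}|\Delta_i-\Delta_j|\le2\sigma|H_\ell|+\frac{\Gamma\sigma}\mu\ip{s(\phi)}{x^\ell}\le4\Gamma\sigma N .
\]
On a cluster $P$ that is not a single vertex, let $m_P$ be a degree-weighted median of $\Delta$. The sets $\{\Delta>t\}$ for $t>m_P$ and $\{\Delta<t\}$ for $t<m_P$ have at most half the total degree of $P$. Integrating their expansion over $t$ gives
\[
\sum_{v\in P}\deg_{H_\ell}(v)\,|\Delta_v-m_P|\le\Gamma\sum_{(i,j)\in H_\ell,\ i,j\in P}|\Delta_i-\Delta_j| .
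\]
For $P=\{v\}$ put $m_P=\Delta_v$. With $a=\sum_Pm_P\chi_P$ we get $\nm a_\infty\le4$, $\nm y_1\le4\Gamma^2\sigma N$ and $\nm y_\infty\le8$. Finally, $\nm y_2^2\le\nm y_1\nm y_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
A cluster $P=\{v\}$ contributes $|g_v|=|\ip{\chi_P}g|$ to the error. On any other cluster $P$, let $\mathcal L$ and $\mathcal D$ be the Laplacian and degree matrix of $H_\ell$. Put
\[
v_0=\mathcal D^{-1}(\chi g),\qquad v_{k+1}=v_k-\tfrac12\mathcal D^{-1}\mathcal Lv_k,\qquad k^*=4\Gamma^3 .
\]
For $e=(i,j)$ with $i\in V_1$, set $f_e=\frac12\sum_{k<k^*}(v_{k,i}-v_{k,j})$. Each step is an averaging, so $\nm{v_k}_\infty\le\nm g_\infty$ and $|f_e|\le k^*\nm g_\infty$. Moreover,
\[
\chi(Af)=\tfrac12\sum_{k<k^*}\mathcal Lv_k=\mathcal D(v_0-v_{k^*}),\qquad\text{so}\qquad\chi(g-Af)=\mathcal Dv_{k^*}.
\]
The degree-weighted mean of $v_k$ is always $m=\ip{\chi_P}g/\mathrm{vol}(P)$, where $\mathrm{vol}(P)$ is the total degree. By Cheeger's inequality, each step shrinks $\nm{v_k-m\1}_{\mathcal D}$ by a factor $1-1/(4\Gamma^2)$. By Cauchy--Schwarz,
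\[
\nm{\mathcal Dv_{k^*}}_1\le|\ip{\chi_P}g|+\mathrm{vol}(P)\exp(-\Gamma)\nm g_\infty .
\]
Sum over the clusters and use $2|H_\ell|\exp(-\Gamma)\le N^{-3}$. The computation consists of $\tO(1)$ sparse matrix-vector products.
\end{proof}

\section{Missing proofs from Section 3}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
If $k\le J_e<2k$ for a power of two $k\ge1$, then $M_k$ covers an end of $e$. So $(A^\top p')_e\ge2k>J_e$ and $u'_e\le u_e$. If $J_e<1$, then $u'_e\le u_e\exp(J_e)$. Hence $u^+\le u'\le\hat u\le3u$. Also $(Au^+)_v\le\exp(-q_v)\cdot2D_v\le16$. We add three inequalities.

First, $1-\exp(-q_i-q_j)$ is at least the average of $1-\exp(-q_i)$ and $1-\exp(-q_j)$. Therefore
\[
\nm{\hat u}_1-\nm{u^+}_1\ge\nm{u'}_1-\nm{u^+}_1\ge\frac12\sum_v(Au')_v\big(1-\exp(-q_v)\big)\ge\frac14\sum_v\max(D_v-8,0)\ge2\nm q_1 .
\]

Second, let $\alpha=\hat u/u\in(0,3]$, so that $J\ge\log\alpha$. On $(0,3]$ we have $\alpha\log\alpha\ge\alpha-1+(\alpha-1)^2/6$. Cauchy--Schwarz at each vertex gives $\nm{A(\hat u-u)}_2^2\le32\ip u{(\alpha-1)^2}$. Thus
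\[
\ip{\hat u}J\ge\nm{\hat u}_1-\nm u_1+\tfrac1{192}\nm{A(\hat u-u)}_2^2 .
\]

Third, let $W=\sum_kk|M_k|$, so that $\ip MJ\ge W$ and $\nm{p'}_1=4W$. If a vertex lies in $m$ of the matchings, their indices $k$ sum to at least $2^m-1\ge m^2/2$. So $\nm{AM}_2^2\le4W$, and
\[
\ip{16M}J\ge2\nm{p'}_1+8W\ge2\nm{p'}_1+\tfrac1{128}\nm{16AM}_2^2 .
\]
The lemma follows from $\nm{v+v'}_2^2\le2\nm v_2^2+2\nm{v'}_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Let $\hat x_t=\hat u_t+16M_t+\xi_{t+1}$. This is the conditional expectation of $x_t$ given everything in iteration $t$ except its second sample. Define the changes
\[
\delta^\ell_{t,1}=\lambda^\ell_{t+1}-\lambda^\ell_t,\qquad\delta^\ell_{t,2}=A_\ell(\hat u_t+16M_t-u_t),\qquad\delta^\ell_{t,3}=A_\ell(\xi_{t+1}-\xi_t).
\]

\emph{The player $x$.} Multiply the equation in line~\ref{ln:bar} by $\xi_{t+1,e}$ to get
\[
\xi_{t+1,e}J_{t,e}=\frac{d_e}2\Big(\xi_{t+1,e}^2-\xi_{t,e}^2+(\xi_{t+1,e}-\xi_{t,e})^2\Big)-\frac\omega{\beta_\ell}.
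\]
By Cauchy--Schwarz, $\nm{\delta^\ell_{t,3}}_2^2\le\sum_{e\in F\cap E_\ell}d_e(\xi_{t+1,e}-\xi_{t,e})^2$. Add Lemma~\ref{lem:ent}, telescope, and use $\omega|F|=wN$:
\begin{align}
\frac1T\sum_{t,\ell}\beta_\ell\ip{\hat x_t|_\ell}{J_t}\ \ge\ &\sum_\ell\tau_\ell\Big(2\nm{\Pi^\ell}_1+\frac12\sum_{e\in F\cap E_\ell}d_e\xi_{T,e}^2-\nm{u_0|_\ell}_1\Big)-wN\notag\\
&+\frac1T\sum_{t,\ell}\frac{\beta_\ell}{400}\Big(\nm{\delta^\ell_{t,2}}_2^2+\nm{\delta^\ell_{t,3}}_2^2\Big).\label{eq:px}
\end{align}

\emph{The player $\lambda$.} Take the inner product of \eqref{eq:kkt} with $\lambda^\ell_{t+1}$. Since $\lambda_{t+1}\in\mathcal B$ and $\lambda_0=0$,
\begin{equation}\label{eq:pl}
\frac1T\sum_{t,\ell}\ip{\lambda^\ell_{t+1}}{\phi^\ell+y_t^\ell}=\ip b{\bar\psi}-\sum_\ell\frac{\tau_\ell}2\nm{\lambda_T^\ell}_2^2-\frac1T\sum_{t,\ell}\frac{\beta_\ell}2\nm{\delta^\ell_{t,1}}_2^2 .
\end{equation}

\emph{The player $y$.} Drop the index $\ell$. From \eqref{eq:z} and $y_t=z_t+\eta(h_t-\zeta_t)$,
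\[
\nm{z_{t+1}-y_\circ}_2^2=\nm{z_t-y_\circ}_2^2+2\eta\ip{g_t-\zeta_t}{y_t-y_\circ}+\eta^2\big(\nm{g_t-h_t}_2^2-\nm{h_t-\zeta_t}_2^2\big).
\]
Also $\ip{\zeta_t}{y_t-y_\circ}\ge\rho\nm{y_t}_1-\rho\nm{y_\circ}_1$. Telescoping gives
\begin{equation}\label{eq:py}
\frac1T\sum_t\Big(\ip{g_t}{y_\circ-y_t}+\rho\nm{y_t}_1\Big)+\frac{\nm{z_T-y_\circ}_2^2}{2\eta T}\le\rho\nm{y_\circ}_1+\frac{\nm{y_\circ}_2^2}{2\eta T}+\frac\eta{2T}\sum_t\nm{g_t-h_t}_2^2 .
\end{equation}

\emph{The sampling error.} We have $\nm{u_t|_\ell}_1\le8N$. So for $0\le v\le3u_t$, conditionally on $v$ and $\pi$,
\[
\E\nm{A_\ell(\Sample(v)-v)}_2^2\le\frac2{NT}\sum_{e\in E_\ell}\frac{v_e^2}{\pi_e}\le\frac{72\nm{u_t|_\ell}_1^2}{NT}\le\frac{576\nm{u_t|_\ell}_1}T .
\]
Up to signs, $g_t^\ell-h_t^\ell$ is the sum of five vectors: the three changes and two sampling errors. Since $5\eta_\ell/2=\beta_\ell/400$,
\begin{equation}\label{eq:noise}
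\frac{\eta_\ell}2\E\nm{g_t^\ell-h_t^\ell}_2^2\le\frac{\beta_\ell}{400}\sum_{k=1}^3\E\nm{\delta^\ell_{t,k}}_2^2+3\tau_\ell\,\E\nm{u_t|_\ell}_1 .
\end{equation}
Because $u_{t+1}\le\hat u_t\le\hat x_t$, the average of $\E\nm{u_t|_\ell}_1$ over $t$ is at most $\nm{u_0|_\ell}_1+\E\nm{\bar x|_\ell}_1$.

\emph{Adding up.} Recall that $y_\circ^\ell=\phi^\circ-\phi^\ell-a_\circ^\ell$, that $\lambda_{t+1}\in\mathcal B$ and that $A_\ell^\top a_\circ^\ell=0$. These give the identity
\begin{equation}\label{eq:id}
\sum_\ell\ip{g_t^\ell}{y_\circ^\ell-y_t^\ell}=\ip b{\phi^\circ}+\ip{s(\phi^\circ)}{x_t}-\sum_\ell\ip{\lambda^\ell_{t+1}}{\phi^\ell+y_t^\ell}+\sum_\ell\beta_\ell\ip{x_t|_\ell}{J_t}.
\end{equation}
In expectation, $x_t$ may be replaced by $\hat x_t$ in the last sum. By \eqref{eq:avg} and $\theta\sigma_\ell/\Gamma\ge3\tau_\ell$,
\[
\ip b{\phi^\circ}\ge\OPT-2wN,\qquad\ip{s(\phi^\circ)}{\bar x}\ge\tfrac12\ip{s^*}{\bar x}+3\sum_\ell\tau_\ell\nm{\bar x|_\ell}_1 .
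\]
Sum \eqref{eq:py} over $\ell$, take expectations, and substitute \eqref{eq:px}, \eqref{eq:pl}, \eqref{eq:noise} and \eqref{eq:id}. The three changes in \eqref{eq:noise} are absorbed by their counterparts in \eqref{eq:px} and \eqref{eq:pl}, and the terms $3\tau_\ell\E\nm{\bar x|_\ell}_1$ cancel. Using \eqref{eq:comp} and $4\sum_\ell\tau_\ell\nm{u_0|_\ell}_1\le16\kappa|E|/Q\le wN/2$, we are left with
\[
\E\Big[\OPT-\ip b{\bar\psi}+\sum_\ell\tau_\ell\Big(\nm{\Pi^\ell}_1+\tfrac12\nm{\lambda_T^\ell}_2^2\Big)+R\Big]\le4wN .
\]
Finally, \eqref{eq:phiprime} and $b\le\1$ give
\[
\ip b{\bar\psi}-\ip b{\phi'}\le\sum_\ell\tau_\ell\big(\nm{\Pi^\ell}_1+\tfrac14\nm{\lambda_T^\ell}_2^2\big)+2wN.\qedhere
\]
\end{proof}

\subsection{Implementation Analysis}\label{app:impl}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
\emph{The abort rule.} Define the \emph{movement} of a run to be
\[
\sum_\ell\Big(\sum_t\nm{y_t^\ell}_1/\beta_\ell+\nm{\Pi^\ell}_1\Big).
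\]
A good run has $R\le30wN$. Since $\rho_\ell\tau_\ell=w/Q^2$ and $\tau_\ell\ge2\mu/(\Gamma Q)$, its movement is at most $31Q^2N$. We update the movement whenever a vector $y_t^\ell$, $p'$ or $q$ is produced, and abort at once if it exceeds this bound. We also abort if a randomized subroutine does not return a valid answer within its time bound, which has probability at most $1/N$.

\emph{Lazy weights.} The vectors $u_t$, $\hat u_t$ and $J_t$ are never written out. Fix a layer and drop its index. For $e=(i,j)$,
\[
u_{t,e}=\kappa\exp\big(U_i+U_j-t\,s_e(\phi^\ell)/\beta\big),\qquad U=\sum_{t'<t}(y_{t'}/\beta-p_{t'}).
\]
The vector $u'$ in Algorithm~\ref{alg:ent} has the same form, with $t$ advanced by one and $U$ by $y_t/\beta-p'$. We store $U$, so any single entry of $u_t$, $\hat u_t$ or $J_t$ costs $O(1)$.

We also store the \emph{stale} weights given by this formula at earlier values $\tilde U$ and $\tilde t$. They are kept in balanced trees of partial sums, one for each vertex and one for the layer. Before each use we apply two rules.
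\begin{itemize}
\item If $|U_v-\tilde U_v|>1/5$, reset $\tilde U_v$ and recompute the stale weights at $v$. This costs $\tO(N)$ work.
\item If $2\sigma(t-\tilde t)/\beta>1/5$, reset $\tilde t$ and recompute the whole layer. This costs $\tO(N^2)$ work.
\end{itemize}
Each batch of updates has depth $\tO(1)$. Because $s_e(\phi^\ell)<2\sigma$, the stale weights are then within a factor $\exp(3/5)<2$ of the true ones. Hence the vertex trees supply the estimates $D$. The layer tree supplies a valid distribution $\pi$ at $\tO(1)$ work per sample; we draw the edges for both calls to $\Sample$ at the start of the iteration.

The first rule is triggered at most five times per unit of movement. The second is triggered at most $10\sigma T/\beta=10Q$ times per layer. So both cost $\tO(N^2)$ in total.

\emph{Matchings.} An edge with $J_{t,e}\ge1$ has an end with $y_{t,v}\ge\beta/2$. We list these edges by scanning all such vertices. The number of scans is at most twice the movement, so the scans and the maximal matchings cost $\tO(N^2)$ in total.

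\emph{Projections.} Write $a_t^\ell=\sum_P\alpha_P\chi_P$. By \eqref{eq:kkt}, for a vertex $v$ in a cluster $P$ of layer $\ell$,
\[
\chi_v\lambda^\ell_{t+1,v}=(\text{a known number})+(\chi_v\psi_{t,v}-\alpha_P)/\beta_\ell .
\]
Form the graph on the vertices and the clusters of all layers that joins each such $v$ to $P$ with conductance $1/\beta_\ell$. It has $NL$ edges. The constraints defining $\mathcal B$ prescribe the net flow out of each node, so they form a Laplacian system in the unknowns $\chi_v\psi_{t,v}$ and $\alpha_P$. It is solvable, because $\mathcal B$ contains the splitting of any feasible plan.

We solve it approximately and define $\lambda_{t+1}$ by \eqref{eq:kkt}, which therefore remains exact. The $\ell_1$ norm of the residual of the system is
\[
\varepsilon_t=\Big\|\sum_\ell\lambda_{t+1}^\ell-b\Big\|_1+\sum_{\ell}\sum_P|\ip{\chi_P}{\lambda^\ell_{t+1}}| .
\]
We require, and check, that $\varepsilon_t\,(4+\nm{\psi_t}_\infty+\max_\ell\nm{a_t^\ell}_\infty)\le N^{-2}$. Before an abort, the conductances, their inverses and all $y_t^\ell$ are bounded by a fixed polynomial in $N$. So is $\lambda_t$, since projection is nonexpansive in the $\beta$-weighted norm and there are only $T$ steps. Thus Fact~\ref{fact:tools} meets the requirement in $\tO(N)$ work and $\tO(1)$ depth.

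We used $\lambda_{t+1}\in\mathcal B$ only in \eqref{eq:pl}, in \eqref{eq:id}, and in bounding $\nm{A(\bar x+f)-b}_1$ in Lemma~\ref{lem:good}. Each now has an additive error $O(N^{-2})$, whereas $wN\ge\theta/4$. So Lemma~\ref{lem:slack} is unchanged, $\E Z\le11wN$, and Lemma~\ref{lem:good} still holds, as its bound on the gap had a factor of two to spare.

To apply these statements, imagine that an aborted run continues to the end with exact subroutines. This extended run is good with probability at least $19/30$. A good run never exceeds the movement bound. Hence the actual run succeeds with probability at least $19/30-1/N\ge1/2$.

\emph{Totals.} The update of $y$ is a soft thresholding, and that of $\xi$ solves $|F|$ scalar quadratic equations. Each iteration draws $\tO(NT)$ samples, which are summed and added to $\bar x$ by sorting. The recovery in Section~\ref{sec:recover} takes $\tO(N^2)$ work and $\tO(1)$ depth. In total the work is $\tO(N^2+NT^2)$ and the depth is $\tO(T)$.
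\end{proof}

\section{Missing proofs from Section~\ref{sec:rounding}}\label{app:rounding}

{\bf High accuracy.} Let $\cmax=1$ and $W=\lceil7n/\epsilon\rceil$. Join a source to row $i$ with capacity $\lfloor Wr_i\rfloor$, and column $j$ to a sink with capacity $\lfloor Wc_j\rfloor$, both at zero cost. Join row $i$ to column $j$ with capacity $W$ and cost $\lceil WC_{ij}\rceil$. The maximum flow value lies in $[W-n,W]$.

Take $W$ times an optimal plan, and scale its rows and columns down to fit the capacities. This loses at most $2n$ units. Since the bipartite graph is complete, adding at most $2n$ units then gives a maximum flow. Its cost is at most $W^2\opt+W+2nW$.

Now let $X$ be $1/W$ times the flow returned by Theorem~\ref{thm:mcf}. It satisfies $\ip CX\le\opt+3n/W$, and its marginals have total $\ell_1$ error at most $2n/W$. Theorem~\ref{thm:round} gives a plan of cost at most $\opt+7n/W\le\opt+\epsilon$. The work is $\tO(n^2)$ and the depth is $\tO(\sqrt n)$.

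{\bf Quadratic work is necessary.} For completeness we include this standard argument. Let $r$ and $c$ be uniform. In each row of $C$ put a $0$ in an independent uniformly random column and a $1$ everywhere else. With probability $1-o(1)$ the zeros occupy at least $0.6n$ columns. In that case every $0.1$-approximate plan puts mass at least $1/2$ on the zeros.

Suppose an algorithm reads at most $n^2/400$ entries and outputs a plan. At most $n/20$ rows receive more than $n/20$ queries. In each row, the zero is among the first $\lfloor n/20\rfloor$ entries read with probability at most $1/20$. In every other row the zero is uniform among at least $19n/20$ unread entries, so its expected mass is $O(n^{-2})$. The expected mass on the zeros is therefore at most $1/10+o(1)$, and the algorithm succeeds with probability at most $1/5+o(1)$.

\end{document}
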